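# The dimension of the connected part of fractal percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broman, Camia, Joosten and Meester proved that the union of the non-trivial components of the fractal percolation set has strictly smaller Hausdorff dimension than the set itself. We identify this dimension. For every $d\ge2$ and throughout the connected phase, it equals $d$ minus the one-arm exponent. As $p\to1$, the dimension gap is asymptotic to an explicit constant times $(1-p)^{2^d+d-2}$. In the plane, and in every dimension for $p$ close to 1, each non-trivial component has this same dimension and is a single Hölder curve, whose optimal exponent we determine.

## 1 Introduction and main results

Fix integers $d,N\ge2$ and $0<p<1$. Mandelbrot's fractal percolation [Ma] cuts $I=[0,1]^d$ into $N^d$ equal cubes, keeps each with probability $p$, and repeats the procedure in every cube that is kept. We will need to run this construction in all of space, starting from any level.

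A *cube of level* $n\in\mathbb Z$ is a set $N^{-n}(z+I)$ with $z\in\mathbb Z^d$. If $Q$ has level $n$ and $k\le n$, then $Q_k$ is the level-$k$ cube containing $Q$. The *block* $\hat Q$ is the union of the $3^d$ level-$n$ cubes that meet $Q$, and $\hat Q_k$ is the block of $Q_k$. Distances are taken in the supremum norm.

Colour the cubes of level at least 1 independently, black with probability $p$ and white otherwise. Call $Q$ *$k$-retained* if $Q_{k+1},\dots,Q_n$ are black, and *retained* if it is 0-retained. For a union $U$ of cubes of level $k\ge0$, put
$$\mathcal C_k(U)=\bigcap_{n>k}\ \bigcup\{Q\subset U:\ Q\text{ has level }n\text{ and is }k\text{-retained}\}.$$
Write $\mathcal C_k=\mathcal C_k(\mathbb R^d)$, and $\mathcal C(R)=\mathcal C_k(R)$ for a level-$k$ cube $R$. The fractal percolation set is $\mathcal C=\mathcal C(I)$. When it is non-empty, its Hausdorff and box dimensions are a.s. $d+\log p/\log N$ (see [CCD, F1]).

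Let $\mathcal C^c$ be the union of the components of $\mathcal C$ with more than one point, and $\mathcal C^{c,\epsilon}$ the union of those of diameter at least $\epsilon$. There is a $p_c\in(0,1)$ such that $\mathbb P(\mathcal C^c\ne\emptyset)>0$ exactly when $p\ge p_c$ ([CCD] for $d=2$, [BC] in general). We assume $p_c\le p<1$ throughout.

Broman, Camia, Joosten and Meester [BCJM] proved that, a.s. on $\{\mathcal C\neq\emptyset\}$, the number $\dim_H\mathcal C^c$ is a constant and
$$\dim_H\mathcal C^c<\dim_B\mathcal C^c=\dim_H\mathcal C .$$
The gap also follows from porosity estimates [CORS]. The survey [KT] reviews these results and finds the Assouad spectrum and the intermediate dimensions of $\mathcal C^c$. To our knowledge, neither the value of $\dim_H\mathcal C^c$ nor the order of the gap has been determined.

For $Q$ of level $n>k\ge0$, let $A_k(Q)$ be the event that $Q$ is $k$-retained and that $\mathcal C_k$ contains a continuum meeting both $\hat Q$ and $\partial\hat Q_k$. For $n=k$, let $A_k(Q)$ be the sure event. The *one-arm probability* $\pi_n$ is the average of $\mathbb P(A_0(Q))$ over the level-$n$ cubes $Q\subset I$.

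**Theorem 1.1.** *For all $d,N\ge2$ and $p_c\le p<1$, the limit*
$$\eta=\lim_{n\to\infty}\frac{-\log\pi_n}{n\log N}$$
*exists. Put $\beta=d-\eta$. Almost surely on $\{\mathcal C\ne\emptyset\}$, the Hausdorff and packing dimensions satisfy*
$$\dim_H\mathcal C^c=\dim_P\mathcal C^c=\beta,$$
*and $\dim_H\mathcal C^{c,\epsilon}=\dim_B\mathcal C^{c,\epsilon}=\beta$ for all sufficiently small $\epsilon$.*

The next result gives the size of the gap $\Delta(p)=d+\log p/\log N-\beta$.

**Theorem 1.2.** *Let $\kappa=2^d+d-2$. Then*
$$\lim_{p\to1}\frac{\Delta(p)}{(1-p)^{\kappa}}=\frac{\chi}{\log N},$$
*where*
$$\chi=\Big(\frac{N+1}{N-1}\Big)^2\ \text{ if }d=2,\qquad \chi=\frac{2^d\,d!}{N^d-1}\prod_{i=1}^{d-1}\Big(\frac1{N^i-1}-\frac1{N^{i+1}-1}\Big)\ \text{ if }d\ge3 .$$
*Moreover, $\Delta(p)/(1-p)^\kappa$ is bounded away from $0$ and $\infty$ on $[p_c,1)$.*

**Remark.** The exponent $\kappa$ is the least number of white cubes that can cut off a piece of space. When $d=3$, isolating a cube by cubes of its own size takes 18 of them, whereas 9 suffice if different sizes are allowed.

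For $d=2$, it is also shown in [BCJM] that $\mathcal C$ is a union of Hölder curves, by an argument that gives exponents below $1/2$. Our last result improves this.

**Theorem 1.3.** *For $d\ge3$ there is a $p_0(N,d)<1$ with the following property. Suppose that $d=2$ and $p_c\le p<1$, or that $d\ge3$ and $p_0\le p<1$. Then a.s. every component $K$ of $\mathcal C$ with more than one point satisfies $\dim_HK=\dim_BK=\beta$, and is the image of a map on $[0,1]$ that is Hölder continuous of every order less than $1/\beta$.*

No order greater than $1/\beta$ is possible, since $\dim_HK=\beta$. We do not know whether Theorem 1.3 holds for $d\ge3$ and $p_c\le p<p_0$. Theorems 1.1 and 1.2 have no such restriction.

The closest precedent for Theorems 1.1 and 1.2 is the work of Nacu and Werner [NW]. They treated planar Poissonian carpets by the second moment method and studied their dimension at low intensity. That method normally needs a way of gluing arms together, which we lack for $d\ge3$. We avoid gluing by working along a suitable subsequence of levels, in the spirit of Falconer's sub-self-similar sets [F2]. The use of independent nested shells comes from [BCJM], where the argument is credited to L. Chayes. Other borrowed ideas are credited where they appear.

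We use the Harris and BK inequalities [G], and the following topological fact [K, §48].

**(T)** *A continuum meeting two disjoint closed sets contains a connected set that avoids both and whose closure meets both.*

Note also that a.s. no vertex of any cube belongs to $\mathcal C_0$. The letters $c,C$ denote positive constants that may change from line to line.

## 2 Proof of Theorem 1.1

Let $Q$ have level $n>k$. By (T), the continuum in $A_k(Q)$ can be taken to be the closure of a connected subset of $\operatorname{int}\hat Q_k\setminus\hat Q$. Hence $A_k(Q)$ depends only on the cubes of level greater than $k$ in $\hat Q_k$, and not on those of level greater than $n$ in $\hat Q$. It follows that, for $k\le j\le n$,
$$A_k(Q)\subset A_k(Q_j)\cap A_j(Q),\quad\text{and the last two events are independent.}\tag{2.1}$$
Put $u_n=N^{dn}\pi_n$. Summing (2.1) over $Q$ gives $u_{n+m}\le u_nu_m$. So $\eta$ exists, and
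$$u_n=N^{(\beta+o(1))n},\qquad u_n\ge N^{\beta n}.\tag{2.2}$$

*Upper bound.* Given $\epsilon$, choose $k$ with $3N^{-k}<\epsilon$. For $n>k$, each point of $\mathcal C^{c,\epsilon}$ lies in a level-$n$ cube $Q\subset I$ for which $A_k(Q)$ occurs. The expected number of such cubes is $N^{dk}u_{n-k}$. By Markov's inequality and Borel–Cantelli, a.s. either $\mathcal C^{c,\epsilon}$ is empty or its upper box dimension is at most $\beta$. Hence $\dim_P\mathcal C^c\le\beta$. Since $p\ge p_c$, this also shows that $\beta\ge1$.

For the lower bound, given a cube $R$ of level $k\ge0$, define
$$\Lambda(R)=\bigcap_{n>k}\ \bigcup\{Q\subset R:\ Q\text{ has level }n\text{ and }A_k(Q)\text{ occurs}\}.$$
The intersection is decreasing by (2.1). By (T) and compactness, each point of $\Lambda(R)$ is joined to $\partial\hat R$ by a continuum in $\mathcal C_k(\hat R)$.

**Lemma 2.1.** *The increasing event $\{\dim_H\Lambda(R)\ge\beta\}$ has positive probability, not depending on $R$.*

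*Proof.* By scaling, take $R=I$. Put $a_n=u_nN^{-\beta n}\ge1$. There are a constant $C$ and an infinite set $\mathcal N$ such that
$$a_k\le Ca_n\qquad\text{for all }n\in\mathcal N\text{ and }k\le n.\tag{2.3}$$
Indeed, if $(a_n)$ is bounded then every $n$ will do, and otherwise we take the times at which it reaches a new maximum.

Let $\mu_n$ spread mass $1/u_n$ uniformly over each level-$n$ cube $Q\subset I$ for which $A_0(Q)$ occurs. Then $\mathbb E\mu_n(I)=1$. For $0\le\alpha<\beta$ we estimate the energy $\mathcal E_\alpha(\mu_n)=\iint|x-y|^{-\alpha}\,d\mu_n\,d\mu_n$.

Given level-$n$ cubes $Q,Q'\subset I$, let $k\le n$ be the largest level at which $\hat Q_k$ and $\hat Q'_k$ have overlapping interiors. The pairs with $k=n$ contribute at most $C_\alpha N^{\alpha n}/u_n\le C_\alpha$ to the expected energy.

If $k<n$, then $\operatorname{dist}(Q,Q')\ge N^{-k-1}$. Put $j(k)=\max(k-2,0)$. The blocks $\hat Q_{k+1}$ and $\hat Q'_{k+1}$ have disjoint interiors, and for $k\ge2$ both lie in $\hat Q_{j(k)}$. Therefore
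$$\mathbb P(A_0(Q)\cap A_0(Q'))\le\mathbb P(A_0(Q_{j(k)}))\,\mathbb P(A_{k+1}(Q))\,\mathbb P(A_{k+1}(Q')).$$
Given $Q_{j(k)}$, there are boundedly many choices for $Q_{k+1}$ and $Q'_{k+1}$. So for $n\in\mathcal N$, (2.3) gives
$$\mathbb E\,\mathcal E_\alpha(\mu_n)\le C_\alpha+C\sum_{k<n}N^{\alpha k}u_{j(k)}\frac{u_{n-k-1}^2}{u_n^2}\le C_\alpha+C\sum_{k\ge0}N^{(\alpha-2\beta)k}u_{j(k)} .$$
The last series converges by (2.2).

The case $\alpha=0$ and the Paley–Zygmund inequality give $\mathbb P(\mu_n(I)\ge1/2)\ge2c$ for $n\in\mathcal N$, with some $c>0$. For each $\alpha<\beta$, Markov's inequality then gives a $K_\alpha$ such that
$$\mathbb P\big(\mu_n(I)\ge1/2,\ \mathcal E_\alpha(\mu_n)\le K_\alpha\big)\ge c,\qquad n\in\mathcal N .$$
With probability at least $c$ this event occurs for infinitely many $n$. A weak limit along those $n$ is a non-zero measure on $\Lambda(I)$ of finite $\alpha$-energy. Thus $\mathbb P(\dim_H\Lambda(I)\ge\alpha)\ge c$. As $c$ does not depend on $\alpha$, we may let $\alpha\uparrow\beta$. $\Box$

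*Lower bound.* In each level-$n$ cube $Q\subset I$, fix a level-$(n+2)$ cube $R$ with $\hat R\subset Q$. Consider the event that all subcubes of $Q$ of levels $n+1$ and $n+2$ are black and $\dim_H\Lambda(R)\ge\beta$. These events have a fixed positive probability, and they are independent of each other and of the first $n$ levels.

On $\{\mathcal C\ne\emptyset\}$, the number of retained level-$n$ cubes in $I$ tends to infinity a.s. So a.s. the event occurs for some retained $Q$. Then $\Lambda(R)\subset\mathcal C^{c,\epsilon}$ for all $\epsilon\le N^{-n-2}$, which gives $\dim_H\mathcal C^{c,\epsilon}\ge\beta$. Together with the upper bound, this proves the theorem. $\Box$

## 3 Proof of Theorem 1.2

In this section $q=1-p$, and constants do not depend on $p$. Two cubes with disjoint interiors are *linked* if their intersection contains a segment. This is the adjacency used by Falconer and Grimmett [FG]. We first find the cheapest ways of enclosing a region.

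Let $\mathcal W$ be a finite family of cubes, called its *members*, and let $n$ be at least as large as all their levels. The level-$n$ cubes not contained in a member split into link-connected components. As subsets of $\mathbb R^d$, these do not depend on $n$. We call the bounded ones *islands*.

Let $T$ have level $n$, and let $H$ be the hyperplane through one of its faces. If $j\le n$ and $H$ belongs to the level-$j$ grid, write $W(H,j)$ for the mirror image of $T_j$ in $H$. A *cage around* $T$ is a family of $\kappa$ cubes of the following form.

- For $d=2$, it consists of one square $W(H,j)$ for each of the four sides $H$ of $T$.
- For $d\ge3$, choose mutually perpendicular face hyperplanes $H_1,\dots,H_d$ and levels $j_1<\dots<j_d<n$. We require that $H_i$ belongs to the level-$j_i$ grid and, for $i\ge2$, not to the level-$j_{i-1}$ grid. The cage consists of the cubes $W(H_i,j_i)$, together with the $2^d-2$ level-$n$ cubes that are linked to $T$ and lie on the same side of every $H_i$ as $T$.

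**Lemma 3.1.** *A cage around $T$ has $T$ as an island. Conversely, a family with an island $V$ has at least $\kappa$ members. If it has exactly $\kappa$, then $V$ is a cube and the family is a cage around $V$.*

*Proof.* The first statement is clear for $d=2$. For $d\ge3$, scale and orient so that $T$ has side 1 and $H_i$ is its lower face in direction $i$. The upper faces are then not in the level-$(n-1)$ grid. Let $T+v$ be linked to $T$, and suppose that $i$ is the first index with $v_i=-1$. The only hyperplane of the level-$j_i$ grid separating $T$ from $T+v$ is $H_i$, so $T+v\subset W(H_i,j_i)$. The other linked neighbours are members themselves.

*The converse for $d=2$.* Each side of the bounding rectangle of $V$ shares a segment with a member lying beyond that side. These four members are distinct. If there are no others, then $V$ is the rectangle and each member covers a whole side. Scale so that the smallest member has side 1. Then $V$ has, say, height 1. Its top and bottom cannot both lie in the next coarser grid, so one of the members covering them has side 1. Hence $V$ is a unit square.

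*The converse for $d\ge3$.* Let $\mathcal W$ have the least size among families with an island, so that $|\mathcal W|\le\kappa$. Let $V$ be an island of $\mathcal W$, and let $n$ be the largest level of a member.

*Step 1: $V$ lies in a level-$(n-1)$ cube $P$ that contains a member.* Suppose some level-$(n-1)$ cube $P$ contains two level-$n$ members. Replacing them by $P$ gives a smaller family, which still has an island unless $V\subset P$.

It remains to exclude the case that each level-$(n-1)$ cube contains at most one level-$n$ member. In that case let $V'$ be the union of the level-$(n-1)$ cubes that overlap $V$. Each of them lies in $V$, apart from at most one child, which is a member. Suppose $P\subset V'$ is linked to a level-$(n-1)$ cube $P'\not\subset V'$. They have two disjoint linked pairs of children. So either $P'$ lies in a member, or both $P$ and $P'$ contain a level-$n$ member.

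If $V'$ contains no level-$n$ member, delete all level-$n$ members. Otherwise, delete those in $V'$ and replace the other level-$n$ members by their parents. Either way a smaller family encloses $V'$, a contradiction.

Now scale so that $P=[0,N]^d$, and label its children by $z\in\{1,\dots,N\}^d$. Write $[d]=\{1,\dots,d\}$, and $1_S$ for the indicator vector of $S\subset[d]$. After reflections, the cubes $P_S=P+N1_S$ all have the same parent. No member contains $P$, so a member overlapping some $P_S$ lies in it. Choose $y\in V$ with the least coordinate sum.

*Step 2: forward members.* Let $J=\{i:y_i=N\}$ and $b=y-1_J$. Define the pairwise disjoint boxes
$$U_S=\{z:\ b_i<z_i\le N\text{ for }i\in S,\ \ z_i=b_i\text{ for }i\notin S\}.$$
For each $S\ne\emptyset,[d]$ we give a linked route from $y$ into $P_S$.

- If $S\subset J$, step directly into $P_S$.
- If $S\not\subset J$ and $S\ne J^c$, step to $b+1_S$, and pass through $U_S$ into $P_S$.
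- If $S=J^c$, step to $b+1_{[d]}$, and pass through $U_{[d]}$ into $P_S$.

Every route leaves $V$, so it meets a member lying in its box or in $P_S$. This gives $2^d-2$ distinct *forward* members. Those inside $P$ have $z_i>y_i$ for some $i$.

*Step 3: backward members.* Let $D=\{i:y_i\ge2\}$. By the choice of $y$, the cube $y-1_S$ is a member whenever $\emptyset\ne S\subset D$ and $S\ne[d]$. Also, whenever $V$ contains a cube $z$ with $z_i=1$, there is a member $W_i\subset\{x_i\le0\}$ covering $z-e_i$. This applies in particular to every $i\notin D$.

These *backward* members differ from each other and from the forward ones. Their number is at least $2^{|D|}-1+d-|D|$ if $D\ne[d]$, and at least $2^d-2$ if $D=[d]$. This is at least $d$, and it exceeds $d$ unless $|D|\le1$.

Hence $|\mathcal W|=\kappa$, every member is forward or backward, and after permuting coordinates $y=(t,1,\dots,1)$. Moreover, if $t\ge2$, then $V$ contains no cube with $z_1=1$.

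*Step 4: $V$ is a corner child of $P$.* Suppose first that $t=1$. Then no route uses $U_{[d]}$, so this box contains no member. If $V\ne\{y\}$, then $V$ contains some $y+1_S$ with $S\neq\emptyset,[d]$. It therefore contains $U_{[d]}$, including $(N,\dots,N)$. So each $P_S$ with $S\ne\emptyset,[d]$ contains a member. Together with $W_1,\dots,W_d$ and a member in $P$, this makes more than $\kappa$. Thus $V=\{y\}$.

Suppose next that $t\ge2$. The cubes $(u,2,\dots,2)$ with $1\le u<t$ lie in no box used by a route, so they are not members. The first of them is not in $V$, and hence neither is $w=(t-1,2,\dots,2)$. Every linked neighbour of $y$ in $\{t-1,t\}\times\{1,2\}^{d-1}$ is also linked to $w$, and must therefore be a member. If $t<N$, the neighbour $y-e_1+e_2$ is neither forward nor backward, a contradiction. So $t=N$ and $V=\{y\}$.

*Step 5: $\mathcal W$ is a cage.* Reorient so that $V$ is the lowest corner child of $P$, with lower face hyperplanes $H_i$. Its $2^d-2$ linked siblings are members. The remaining $d$ members cover the cubes $V-e_i$, so they have the form $W(H_i,j_i)$.

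The cube $V-e_i+e_k$, for $k\neq i$, can only be covered by $W(H_i,j_i)$, so $j_i<n$. The cube $V-e_i-e_k$ is covered by $W(H_i,j_i)$ or by $W(H_k,j_k)$. In the first case $H_k$ is not in the level-$j_i$ grid, so $j_i<j_k$; the second case is symmetric. Ordering the $j_i$ gives a cage. $\Box$

Let $c(T)$ be the number of cages around $T$ whose members all have level at least 1.

**Lemma 3.2.** *The average of $c(T)$ over the level-$n$ cubes $T\subset I$ increases to $\chi$ as $n\to\infty$.*

*Proof.* A given face of a uniformly chosen $T$ lies in the level-$j$ grid with probability $N^{j-n}$, independently for different directions.

For $d=2$, two opposite sides cannot both lie in the level-$(n-1)$ grid. So the mean number of choices for such a pair is $1+2\sum_{j=1}^{n-1}N^{j-n}$, which increases to $(N+1)/(N-1)$.

For $d\ge3$, put $t_i=j_{i+1}-j_i$ for $i<d$, and $t_d=n-j_d$. The average is
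$$2^dd!\sum N^{-dt_d}\prod_{i<d}N^{-it_i}(1-N^{-t_i}),$$
where the sum is over $t_i\ge1$ with $t_1+\dots+t_d<n$. Summing the geometric series gives the limit $\chi$. $\Box$

We also need the good cubes of [CCD]. Fix $s$ with $M=N^s\ge2^{d+2}$. The *offspring* of a cube are its $M^d$ subcubes $s$ levels down. The *good* cubes form the largest family with the following property: a good cube is black, so are its subcubes in the next $s-1$ levels, and at most one of its offspring is not good.

Goodness is an increasing event, determined by the cube and its subcubes. The probability that it fails is bounded by the limit of the iterates of $x\mapsto Cq+M^{2d}x^2$ started at $0$. It is therefore at most $2Cq$ for small $q$.

For good $Q$, let $G_0(Q)=Q$, and let $G_{m+1}(Q)$ be the union of the sets $G_m(Q')$ over its good offspring $Q'$. The *core* of $Q$ is $G(Q)=\bigcap_mG_m(Q)\subset\mathcal C(Q)$.

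**Lemma 3.3.** (a) *The core of a good cube is a continuum meeting all its faces. The cores of linked good cubes of the same level intersect.*

(b) *If $U$ is a finite union of good cubes of level $k$, then every continuum in $U$ of diameter at least $N^{-k}$ meets the core of one of these cubes.*

*Proof.* (a) The good offspring of a good cube are link-connected and touch every face. Two linked good cubes have $M$ disjoint linked pairs of offspring, and in at least one pair both cubes are good. The statements follow for each $G_m$ by induction, and for $G$ by compactness.

(b) Scale so that $k=0$. A continuum missing the cores misses all the sets $G_m$ for some $m$. It is then covered by the cubes discarded in steps $1,\dots,m$, and at most one offspring of any cube is discarded.

We claim that a connected union of cubes discarded in steps $g,\dots,m$ has diameter less than $M^{1-g}$. Use downward induction on $g$. By the induction hypothesis, the step-$g$ cubes of such a union are chained together with gaps less than $M^{-g}$. If there were more than $2^d$ of them, then $2^d+1$ would lie in a set of diameter less than $(2^{d+1}+1)M^{-g}<M^{1-g}$. Such a set overlaps at most $2^d$ cubes of side $M^{1-g}$, which is a contradiction. So the union has diameter less than $(2^{d+1}+1)M^{-g}$, proving the claim. The case $g=1$ gives (b). $\Box$

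*Proof of Theorem 1.2.* Let $\rho_n=\pi_n/p^n$. This is the average of $\mathbb P(A_0(Q)\mid Q\text{ retained})$, and it is non-decreasing in $p$. By (2.2),
$$\Delta\log N=\lim_n\frac{-\log\rho_n}{n}=\sup_n\frac{-\log\rho_n}{n}.\tag{3.1}$$
In particular $\Delta$ is non-increasing in $p$. Since also $\Delta\le d$, the last assertion of the theorem follows from the first.

*Lower bound on $\Delta$.* Let $Q\subset I$ have level $n$. Suppose that $\hat Q\subset Q_k$ and that some cage around $Q_k$ is entirely white. A continuum in $\mathcal C_0$ can then leave $Q_k$ only through a vertex, so a.s. $A_0(Q)$ fails. For fixed $n$, inclusion–exclusion gives
$$\mathbb P(A_0(Q)\mid Q\text{ retained})\le1-q^\kappa\sum_{k=1}^nc(Q_k)1_{\{\hat Q\subset Q_k\}}+O_n(q^{\kappa+1}).$$
Given $Q_k$, the proportion of cubes $Q$ with $\hat Q\not\subset Q_k$ is at most $2dN^{k-n}$. By Lemma 3.2, the sum has average $(\chi+o(1))n$. Apply (3.1), and let first $q\to0$ and then $n\to\infty$. This gives $\liminf_{q\to0}\Delta/q^\kappa\ge\chi/\log N$.

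*Upper bound on $\Delta$.* Say that a cube of level $sj$ has *generation* $j$. Fix $Q\subset I$ of a large generation $n$, and condition on $Q_1,\dots,Q_{sn-1}$ being black. Put $B_j=\hat Q_{sj}$.

We partition $B_0$ into *tiles*. These are the generation-$(j+1)$ cubes in $B_j$ but not in $B_{j+1}$, for $0\le j<n$, together with the generation-$n$ cubes in $B_n$. Tiles that touch differ by at most one generation. Call a tile *sound* if it and all its offspring are good. By Lemma 3.3(a), the cores of linked sound tiles intersect.

A *candidate* is either a tile, or a cube of level at least 1 that strictly contains a tile and does not contain $Q$. A *defect* is an unsound tile, or a white candidate of the second kind. Candidates are defects independently, each with probability at most $Cq$.

A tile contained in no defect is *free*, and its core lies in $\mathcal C_0$. Let $\mathcal R$ be the union of the tiles joined to $Q$ by linked chains of free tiles. If $\mathcal R$ meets $\partial B_0$, then $A_0(Q)$ occurs.

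Let $L=\kappa+3$, and let $\mathcal P_j$ be the set of candidates of level at most $s(j+L)$ that meet $B_j$. Consider the following increasing events:

1. for each $0\le j<n-L$, the set $\mathcal P_j$ contains at most $\kappa$ defects;
2. the set $\mathcal P_{n-L}$ contains no defect;
3. for $1\le k\le sn$, none of the cages counted by $c(Q_k)$ is entirely white.

We claim that together they force $\mathcal R$ to meet $\partial B_0$. Suppose not. By 2, $\mathcal R\supset B_{n-L}$, so the largest $j$ with $\mathcal R\subset\operatorname{int}B_j$ is less than $n-L$. Then $\mathcal R$ contains a tile $T$ that is not inside $\operatorname{int}B_{j+1}$, and $T$ has generation at most $j+2$.

By 1, there is an $m\in\{j+2,\dots,j+\kappa+2\}$ such that no defect meeting $B_j$ has level in $(sm,sm+s]$. Let $\mathcal W$ be the family of defects of level at most $sm$ that meet $B_j$. Then $|\mathcal W|\le\kappa$, and every other defect meeting $B_j$ lies in $B_{m+1}$. The set $\mathcal R$ lies in one link-component of the complement of $\mathcal W$.

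If this component is bounded, Lemma 3.1 shows that $\mathcal W$ is a cage around some $Q_k$. A member of level $i$ then lies in $\hat Q_i$, and $i<sn$, so it is not a tile. All members are therefore white, contrary to 3.

So the component is unbounded. It contains a linked chain of generation-$m$ cubes in $B_j$, leading from a subcube of $T$ to $\partial B_j$. Replace these cubes by their offspring, and remove the offspring that lie in $B_{m+1}$. Since $B_{m+1}$ is only three offspring wide and $M>3$, what remains is link-connected. It still has a cube in $T$ and a cube touching $\partial B_j$. Each remaining cube lies in a single tile. That tile is free, because a defect containing it would belong to $\mathcal W$ and would contain a cube of the chain. Hence $\mathcal R$ meets $\partial B_j$, a contradiction. This proves the claim.

It remains to estimate the probabilities of these events. We have $|\mathcal P_j|\le C(1+t_j)$, where $t_j$ is the number of levels $1\le i<sj$ with $B_j\not\subset\operatorname{int}Q_i$. For uniformly chosen $Q$, this happens at level $i$ with probability at most $4dN^{i-sj}$. So every moment of $|\mathcal P_j|$ is bounded, uniformly in $j$ and $n$.

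The $j$th condition in 1 has probability at least $\exp(-C(q|\mathcal P_j|)^{\kappa+1})$. When $q|\mathcal P_j|$ is small this follows from a union bound. Otherwise it follows by requiring that $\mathcal P_j$ contain no defect, which has probability at least $\exp(-Cq|\mathcal P_j|)$. The latter bound also covers 2. Each cage in 3 fails to be entirely white with probability $1-q^\kappa$.

Apply Harris's inequality, then Jensen's inequality to the average over $Q$, and use Lemma 3.2. We obtain
$$-\log\rho_{sn}\le Cnq^{\kappa+1}+C-sn\chi\log(1-q^\kappa).$$
By (3.1), $\Delta\log N\le\chi q^\kappa+O(q^{\kappa+1})$. $\Box$

## 4 Proof of Theorem 1.3

For a level-$n$ cube $R\subset I$, let $X(R)$ be the number of components of $\mathcal C\cap\hat R$ that meet both $R$ and $\partial\hat R$. The theorem rests on the following lemma.

**Lemma 4.1.** *Under the hypotheses of Theorem 1.3, the following hold a.s.*

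(a) *For all large $n$, $X(R)\le n^{d+1}$ for every level-$n$ cube $R\subset I$.*

(b) *Every component of $\mathcal C$ with more than one point has Hausdorff dimension at least $\beta$.*

*Proof for $p$ close to 1.* Call a cube $T$ *spoiled* if some cube of its level in $\hat T$ is not good. Consider paths of $k$ distinct spoiled level-$k$ cubes in $I$, with consecutive cubes touching. Their expected number is at most $(3N)^{dk}(Cq)^{k/5^d}$. So if $q$ is small, a.s. there is no such path for large $k$.

For such $k$, let $U\subset I$ be a union of level-$k$ cubes. A continuum in $U$ of diameter at least $kN^{-k}$ meets an unspoiled cube $T$ and leaves $\hat T$. By (T) and Lemma 3.3(b), it meets the core of a good level-$k$ cube in $U$.

For (a), take the least $k$ with $kN^{-k}\le N^{-n}$, and let $U$ be the union of the retained level-$k$ cubes in $\hat R\cap I$. By (T) and the above, each component counted by $X(R)$ contains the core of one of these cubes. There are $O(n^d)$ of them.

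In the same way, every non-trivial component of $\mathcal C$ contains the core of a retained good cube. Let $E(Q)$ be the event that $Q$ is good and the component of $\mathcal C(Q)$ containing $G(Q)$ has dimension at least $\beta$. For (b) it suffices to show that $\theta=\mathbb P(E(Q)\mid Q\text{ good})$ equals 1.

The event $E(Q)$ occurs if $Q$ and all its offspring are good and $\dim_H\Lambda(R)\ge\beta$ for an offspring $R$ with $\hat R\subset Q$. This follows from Lemma 3.3(b), applied to the offspring. So $\theta>0$ by Lemma 2.1 and Harris's inequality.

Now condition on the colours of $Q$ and its subcubes in the next $sm-1$ levels, and on which of its subcubes $sm$ levels down are good. If $Q$ is good, then $G_m(Q)$ consists of at least $2^m$ cubes. Their configurations are independent, each conditioned to be good. If $E$ holds for one of them, it holds for $Q$. Hence $1-\theta\le(1-\theta)^{2^m}$, and so $\theta=1$. $\Box$

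*Proof for $d=2$.* We use the following Russo–Seymour–Welsh type result [CCD, DM]. For $p\ge p_c$ and every integer $k\ge1$, with positive probability $\mathcal C_0([0,k]\times[0,1])$ contains a continuum joining the left and right sides of the rectangle.

(a) We apply the BK inequality to white crossings, following [Me, BCJM]. Let $B$ be a vertical run of at most three level-$n$ squares. Let $Y(B)$ count the components of $\mathcal C_n(B)$ that join its left and right sides.

If $Y(B)>t$, then every sufficiently fine approximation of $\mathcal C_n(B)$ has $t+1$ such components. Between them run $t$ left-right paths, lying in distinct components of the complement. No white square meets two of these paths, so they occur disjointly. A top-bottom crossing of $B$ by $\mathcal C_n(B)$ excludes any such path, and it has probability bounded below. Hence $\mathbb P(Y(B)>t)\le e^{-ct}$. The same holds for horizontal runs.

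By (T), each component counted by $X(R)$ contains such a crossing of a run of retained squares in $\hat R\cap I$. So $X(R)$ has a uniform exponential tail, and (a) follows from Borel–Cantelli.

(b) For a level-$m$ square $R$, let $F(R)$ be the following event: for every link-connected union $U$ of level-$m$ squares in $\hat R$, the set $\mathcal C_m(U)$ contains a connected set of dimension at least $\beta$ that meets every continuum in $U$ of diameter at least $N^{-m}$. This event is increasing and depends only on the squares of level greater than $m$ in $\hat R$.

Its probability is a positive constant $c$. To see this, take $m=0$. By Harris's inequality it suffices to treat one $U$. Require that levels 1, 2 and 3 are black in $U$, and that every maximal horizontal or vertical run of level-3 squares in $U$ is crossed lengthwise. The crossings form a connected set, which meets every continuum in $U$ of diameter at least $2N^{-3}$. Require also that $\dim_H\Lambda(R')\ge\beta$ for a level-2 square $R'$ with $\hat R'\subset U$. Every point of $\Lambda(R')$ is then joined to the crossings. All these requirements hold together with positive probability, again by Harris's inequality.

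Call a set *thin* if its Hausdorff dimension is less than $\beta$. Fix a square $R^*\subset I$ and rationals $a<b\le1$ with $\hat R^*\subset\{x_1<a\}$. Let $E$ be the event that a thin component of $\mathcal C$ meets both $R^*$ and the line $x_1=b$. By symmetry and countability, it suffices to show that $\mathbb P(E)=0$.

Let $\Gamma_1,\dots,\Gamma_X$ be the components counted by $X=X(R^*)$. For $t\ge a$, let $f(t)$ be the number of $i$ for which the component of $\mathcal C\cap\{x_1\le t\}$ containing $\Gamma_i$ is thin. The function $f$ is non-increasing.

Put $\delta=N^{-m}$. Consider the columns $[t+2\delta,t+3\delta]\times[0,1]$ of level-$m$ squares with $a\le t\le b-4\delta$. For $R$ in such a column, let $E(R)$ be the event that some $\Gamma_i$ counted by $f(t)$ is connected to $R$ in $\mathcal C\cap\{x_1\le t+4\delta\}$. Let $\mathcal F_m$ be generated by the first $m$ levels. We make three observations.

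1. On $E$, each column contains a retained square $R$ for which $E(R)$ occurs.
2. Given all colours except those of level greater than $m$ in $\hat R$, the set $\mathcal C\cap\{x_1\le t\}$ is determined and $E(R)$ is increasing in the remaining colours. So $\mathbb P(E(R)\cap F(R)\mid\mathcal F_m)\ge c\,\mathbb P(E(R)\mid\mathcal F_m)$.
3. On $E(R)\cap F(R)$, a.s. $f(t+4\delta)<f(t)$. Indeed, the connection contains a continuum from $R$ to $\partial\hat R$ lying in the retained squares of $\hat R\cap I$. It avoids vertices, so it lies in one link-connected union $U$ of these squares. It therefore meets the set provided by $F(R)$.

Let $n_\gamma$ be the number of retained squares in column $\gamma$. If some $n_\gamma$ is zero, then $\mathbb P(E\mid\mathcal F_m)=0$. Otherwise, choose in each column a retained square that maximises $\mathbb P(E(R)\mid\mathcal F_m)$. By observation 3, the event $E(R)\cap F(R)$ occurs for at most $4X$ of the chosen squares. Observations 1 and 2 then give
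$$c\,\mathbb P(E\mid\mathcal F_m)\sum_\gamma\frac1{n_\gamma}\le4\,\mathbb E(X\mid\mathcal F_m).$$
Let $Z_m$ be the number of retained level-$m$ squares in $I$. The number of columns is of order $N^m$, so Cauchy–Schwarz yields
$$\mathbb P(E\mid\mathcal F_m)\le CN^{-2m}Z_m\,\mathbb E(X\mid\mathcal F_m).$$
Since $\mathbb E(N^{-2m}Z_m)=p^m$ and $\mathbb EX<\infty$, the right-hand side tends to 0 a.s. Hence $\mathbb P(E)=0$. $\Box$

*Proof of Theorem 1.3.* Let $K$ be a non-trivial component. Its dimensions are given by Lemma 4.1(b) and the upper bound in Section 2. It remains to construct the curve.

Put $n_i=i^2$. A *piece of stage* $i$ is a component of $\mathcal C\cap\hat R$ that meets $K\cap R$, where $R\subset I$ has level $n_i$. For large $i$, the pieces are continua of diameter at most $3N^{-n_i}$ whose union is $K$. By Lemma 4.1(a), there are at most $N^{(\beta+o(1))n_i}$ of them, and a set of diameter at most $3N^{-n_i}$ meets at most $Cn_i^{d+1}$ of them.

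A *tour of stage* $i$ consists of pieces $\Gamma_1,\dots,\Gamma_{T_i}$ of that stage, each piece occurring at least once, and points $x_0,\dots,x_{T_i}$ with $x_{t-1},x_t\in\Gamma_t$. Let $v_i$ be the largest number of occurrences of a piece. Start with any tour of a large stage, and refine it repeatedly as follows.

The stage-$(i+1)$ pieces that meet $\Gamma_t$ cover this connected set, so their intersection graph is connected. Replace $\Gamma_t$ by a walk around a spanning tree of that graph, from a piece containing $x_{t-1}$ to a piece containing $x_t$. Choose the new points in the intersections of consecutive pieces. The walk visits each piece at most $Cn_{i+1}^{d+1}$ times, and each new piece meets at most $Cn_i^{d+1}$ old ones. Thus $v_{i+1}\le Cn_{i+1}^{2d+2}v_i$, which gives $\log v_i=O(i\log i)=o(n_i)$. Consequently
$$T_i\le N^{(\beta+o(1))n_i}.$$

Assign nested subintervals of $[0,1]$ to the steps of the successive tours. The piecewise linear paths through the points $x_t$ then converge uniformly to a continuous map $g$ from $[0,1]$ onto $K$. This map sends each stage-$i$ interval to a set of diameter at most $CN^{-n_i}$.

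Finally we reparametrise, as in [AB]. Let $\tau$ be the finite measure obtained by spreading mass $i^{-2}T_i^{-1}$ uniformly over each stage-$i$ interval, and summing over $i$. It has full support and no atoms. An interval $J$ with $\tau(J)<i^{-2}T_i^{-1}$ overlaps at most two stage-$i$ intervals, so $\operatorname{diam}g(J)\le CN^{-n_i}$. Since $n_{i+1}/n_i\to1$, it follows that
$$\operatorname{diam}g(J)\le C_\alpha\,\tau(J)^\alpha\qquad\text{for every }\alpha<1/\beta .$$
Composing $g$ with the inverse of the normalised distribution function of $\tau$ gives the required map. $\Box$
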